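\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,mathrsfs,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{definition}[1][Definition]
{\begin{trivlist}\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{proof}[1][Proof]
{\begin{trivlist}\item[\hskip \labelsep {\bfseries #1}]}
{\hfill$\Box$\end{trivlist}}

\newcommand{\susp}{\Sigma\mkern-10.1mu/}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathscr K}
\newcommand{\RR}{\mathscr R}
\newcommand{\tC}{\widetilde C}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}

\title{The Harnack-Thom inequality for algebraic cycles}
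\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine in which codimensions the Harnack-Thom inequality extends from points to algebraic cycles. In codimension at most two, the total rank of the reduced real Lawson homology of a real projective variety is at most that of its complex Lawson homology with $\Z_2$-coefficients. In every higher codimension this fails by an unbounded amount, even for nonsingular real forms of cellular varieties. We then prove an inequality which holds for all real projective varieties in all codimensions. It bounds the topological filtration on the homology of the real points by complex Lawson homology, after a logarithmic change of index. The logarithm comes from the motivic Milnor operations, and we show that it cannot be increased at any of its values.
\end{abstract}

\section{Introduction}
A real polynomial in one variable has no more real roots than complex ones. Harnack's theorem, that a real curve of genus $g$ has at most $g+1$ components, is the corresponding fact in dimension one. The statement in all dimensions was obtained by Thom \cite{Th} from Smith theory. If $ReX$ is the set of real points of a real projective variety $X$, then
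\begin{equation}\label{thom}
\sum_n \dim H_n(ReX;\Z_2)\ \leq\ \sum_n \dim H_n(X(\C);\Z_2).
\end{equation}

By the Dold-Thom theorem, both sides of (\ref{thom}) are ranks of homotopy groups of spaces of zero-cycles, and both spaces have versions in higher dimensions. The group $Z_p(X)$ of complex $p$-cycles gives the Lawson homology $L_pH_n(X)=\pi_{n-2p}Z_p(X)$, whose study began with \cite{La}. Dividing the conjugation invariant cycles by those of the form $c+\overline c$ gives the group
$$R_p(X)=\frac{Z_p(X)_\R}{Z_p(X)^{av}}$$
of Lam \cite{Lam}. Teh \cite{T1} built from it the reduced real Lawson homology $RL_pH_n(X)=\pi_{n-p}R_p(X)$, as a counterpart of Lawson homology with $\Z_2$-coefficients. One of his stated aims was to extend (\ref{thom}) to these theories. Put
$$\beta_p(X)=\sum_n\dim RL_pH_n(X),\qquad B_p(X)=\sum_n\dim L_pH_n(X;\Z_2).$$
The question is whether complex cycles control real cycles, in the sense that
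\begin{equation}\label{question}
\beta_p(X)\leq B_p(X).
\end{equation}

Under finiteness assumptions, Teh proved that the two sides have the same parity. He proved (\ref{question}) when in addition a certain auxiliary cycle group is weakly contractible \cite[Theorem 4.6]{T2}. That group is trivial for $p=0$, but it is not weakly contractible even for curves in the plane \cite[Example 4.4]{T2}. The difficulty is that real irreducible subvarieties, unlike real points, can degenerate to conjugate pairs, so the splitting on which Smith theory rests is lost. Heller and Voineagu later showed that $RL_pH_n(X)$ vanishes for $n>\dim X$ \cite{HV1}. They also disproved in \cite{HV2} the description, conjectured in \cite{T1}, of the topological filtration
$$RT_pH_n(X)=\mbox{Image}\,\big(RL_pH_n(X)\longrightarrow H_n(ReX;\Z_2)\big).$$
This filtration runs from the algebraic classes, for $p=n$, to all classes, for $p=0$.

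We show that \emph{the inequality (\ref{question}) holds for all real projective varieties in a given codimension if and only if that codimension is at most two} (Theorems \ref{codim two} and \ref{failure}). The positive part needs no smoothness or finiteness assumption, and with (\ref{thom}) it covers all cycles on threefolds. For the negative part, consider a nonsingular projective model $X$ of
$$x_1^2+\cdots+x_8^2=-(t-a_1)\cdots(t-a_{2c}),\qquad a_1<\cdots<a_{2c}.$$
Its complexification is cellular and $B_5(X)=7$, while $2c+5\leq\beta_5(X)<\infty$.

Our main result is the inequality which takes the place of (\ref{question}) in general. Let $\ell(m)$ be the number of binary digits of $m$, so that $\ell(m)=0,1,2,2,3,\dots$ for $m=0,1,2,3,4,\dots$. We prove in Theorem \ref{main} that \emph{for every real projective variety $X$ and every $p\geq0$,}
\begin{equation}\label{answer}
\sum_{n\geq p}\dim RT_{n-\ell(n-p)}H_n(X)\ \leq\ B_p(X).
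\end{equation}
The naive analogy would put $n-p$ in place of $\ell(n-p)$. What happens instead is that an $i$-parameter family of real cycles is accounted for by complex cycles whose dimension is smaller by $2^{i-1}-i$. This number is zero for $i=1,2$, which explains the threshold above. By Theorem \ref{optimal}, \emph{no value of the function $\ell$ can be increased}, even if $B_p(X)$ is replaced by an arbitrary function of $B_p(X)$ and $\dim X$. Since $B_p(X)$ can be infinite \cite{To}, we also bound the left side of (\ref{answer}) by the Betti numbers of $X(\C)$ in degrees at least $2p$.

The proof presents reduced real Lawson homology as the reduction modulo $u$ of a module over $\Z_2[u]$. Smith theory bounds the rank of this module, so any failure of (\ref{question}) comes from its $u$-torsion. The Milnor operations act on it like divided derivatives in $u$, and this forces the torsion to be killed by an explicit power of the $s$-map.

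The use of Milnor operations on \v Cech simplicial schemes is due to Voevodsky \cite{V3}; see also \cite{OVV}. Complexes of Artin motives like ours, and the class $u$, occur in the study of real Artin-Tate motives \cite{BG}, \cite{BHS}. The classes on our quadric bundles are modelled on the unramified symbols of Colliot-Th\'el\`ene and Ojanguren \cite{CO}, and we evaluate them on real components as in \cite{CP}. In a related direction, Benoist and Lerbet \cite{BL} have shown that unramified and equivariant cohomology separate the same real components in degrees at most two, but not in all degrees.

Two questions are not settled here. Our counterexamples to (\ref{question}) have $p\geq5$, and we do not know whether it holds for all one-cycles. Nor do we know whether, for $X$ nonsingular, finiteness of $B_p(X)$ implies finiteness of $\beta_p(X)$ beyond codimension two.

In section 2 we express the cycle groups in terms of motives. The module over $\Z_2[u]$ is constructed in section 3, and its torsion is studied in section 4. The inequalities are proved in section 5, and section 6 contains the examples. The comparison between topological and motivic cycle groups is carried out in the appendix.

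\section{Reduced Real Cycle Groups And Motives}
A real variety is a reduced quasiprojective scheme over $\R$. We write $\Z_2=\Z/2\Z$ and $b_n(X)=\dim H_n(X(\C);\Z_2)$. Dimensions of vector spaces are taken over $\Z_2$ and may be $\infty$.

Let $DM$ be the big triangulated category of motives over $\R$ with $\Z_2$-coefficients. Let $L$ be the motive of $\Spec\C$. It is self-dual and carries the conjugation $\sigma$. The projection $\epsilon:L\to\Z_2$ and its transpose $\eta:\Z_2\to L$ satisfy $\eta\epsilon=1+\sigma$ and $\epsilon\eta=2=0$.

\begin{definition}
Let $\K$ be the complex $\Z_2\overset{\eta}{\longrightarrow}L\overset{\epsilon}{\longrightarrow}\Z_2$, placed in homological degrees $2,1,0$. For $M\in DM$ and $p,j\in\Z$, put
$$A_{p,j}(M)=\Hom(\Z_2(p)[2p+j],M),$$
$$V_{p,j}(M)=A_{p,j}(L\otimes M),\qquad \RR_{p,j}(M)=A_{p,j}(\K\otimes M).$$
When $M$ is the motive with compact supports of a real variety $X$, we write $A_{p,j}(X)$, $V_{p,j}(X)$ and $\RR_{p,j}(X)$. An omitted index, or a star, stands for the direct sum over that index.
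\end{definition}

There is a natural map $A_{p,j}\to\RR_{p,j}$, and it kills the image of the transfer $\epsilon:V_{p,j}\to A_{p,j}$. We use the following facts from \cite{V1} and \cite{V3}.
\begin{itemize}
\item $A_{p,j}(X)$ and $V_{p,j}(X)$ are the higher Chow groups $CH_p(X,j;\Z_2)$ and $CH_p(X_\C,j;\Z_2)$. The localization, projective bundle and blow-up formulas hold in $DM$, hence for all three theories.

\item If $X$ is nonsingular of pure dimension $d$, then $A_{d-q,j}(X)$ is the motivic cohomology group $H^{2q-j,q}(X;\Z_2)$. More generally, for any $N\in DM$, duality gives
$$A_{d-q,j}(N\otimes M^c(X))=\Hom(M(X),N(q)[2q-j]).$$
So these groups have pull-backs, preserving $q$ and $j$, for all morphisms of nonsingular varieties.

\item (The Milnor conjecture.) For $X$ nonsingular and $q\geq 0$, the map $H^{n,q}(X;\Z_2)\to H^n_{\mbox{\scriptsize\'et}}(X;\Z_2)$ is bijective for $n\leq q$ and injective for $n=q+1$.

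\item For $\pt=\Spec\R$ we have $A(\pt)=\Z_2[\rho,\tau]$ and $V(\pt)=\Z_2[\tau]$. Here $\rho\in A_{-1,1}$ is the symbol $\{-1\}$, and $\tau\in A_{-1,2}$. All maps induced by morphisms of motives are $A(\pt)$-linear.
\end{itemize}

\begin{lemma}\label{range}
For a real variety $X$ of dimension $d$ and any $p\in\Z$, the groups $A_{p,j}(X)$ and $V_{p,j}(X)$ vanish unless $0\leq j\leq2(d-p)$.
\end{lemma}

\begin{proof}
Higher Chow groups vanish for $j<0$. For $X$ nonsingular, the upper bound is the vanishing of $H^{n,q}(X;\Z_2)$ for $n<0$, which follows from the Milnor conjecture. The general case follows by localization and induction on $d$.
\end{proof}

Recall that the $s$-map $RL_pH_n(X)\to RL_{p-1}H_n(X)$ of \cite[Section 7]{T1} is given by joining with the real line in $\P^1$ and desuspending twice. By definition, $RT_pH_n(X)$ is the image of $s^p$ in $RL_0H_n(X)=H_n(ReX;\Z_2)$. The next result is proved in the appendix.

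\begin{proposition}\label{comparison}
For a real projective variety $X$ and $p\geq0$, there are natural isomorphisms
$$A_{p,j}(X)\cong\pi_j\left(\frac{Z_p(X)_\R}{2Z_p(X)_\R}\right),\qquad V_{p,j}(X)\cong L_pH_{2p+j}(X;\Z_2),$$
$$\RR_{p,j}(X)\cong RL_pH_{p+j}(X).$$
The map $A_{p,j}\to\RR_{p,j}$ corresponds to the quotient map onto $R_p(X)$. For $p\geq1$, multiplication by $\rho$ on $\RR_{p,j}$ corresponds to the $s$-map.
\end{proposition}

In particular $V_{0,n}(X)=H_n(X(\C);\Z_2)$, and for $0\leq i\leq n$,
\begin{equation}\label{filtration}
RT_{n-i}H_n(X)=\rho^{n-i}\RR_{n-i,i}(X)\ \subset\ \RR_{0,n}(X)=H_n(ReX;\Z_2).
\end{equation}
In this notation the vanishing theorem of \cite[Section 6]{HV1} reads as follows.

\begin{theorem}(Heller-Voineagu)\label{vanishing}
If $X$ is a real projective variety, $p\geq0$ and $p+j>\dim X$, then $\RR_{p,j}(X)=0$.
\end{theorem}

\section{The Smith Module}
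Let $\check C$ be the \v Cech simplicial scheme of $\Spec\C\to\Spec\R$, and let $\tC$ be the cofibre of $\check C_+\to S^0$ in the motivic stable homotopy category over $\R$. It becomes zero over $\C$, so $\tC\wedge\check C_+=0$ and $\tC\wedge\tC\cong\tC$. This makes $\tC$ a commutative ring with unit $S^0\to\tC$.

The motive of $\check C$ is the bar resolution for the group $\{1,\sigma\}$, which is homotopy equivalent to the periodic resolution. Hence the motive of $\tC$, which we denote by the same letter, is the complex
\begin{equation}\label{periodic}
\cdots\overset{1+\sigma}{\longrightarrow}L\overset{1+\sigma}{\longrightarrow}L\overset{\epsilon}{\longrightarrow}\Z_2
\end{equation}
with $\Z_2$ in degree zero.

\begin{definition}
The Smith module of $M\in DM$ is the bigraded group
$$\Lambda_{p,j}(M)=A_{p,j}(\tC\otimes M).$$
It is a module over the commutative ring $\Lambda(\pt)$. Let $u\in\Lambda_{0,1}(\pt)$ be the class of the map $\eta$ into the term of degree one of (\ref{periodic}).
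\end{definition}

\begin{proposition}\label{structure}
Let $M\in DM$ and let $X$ be a real projective variety.
\begin{enumerate}
\item There is a natural $A(\pt)$-linear long exact sequence
$$\cdots\to\Lambda_{p,j-1}(M)\overset{u}{\to}\Lambda_{p,j}(M)\to\RR_{p,j}(M)\overset{\partial}{\to}\Lambda_{p,j-2}(M)\overset{u}{\to}\Lambda_{p,j-1}(M)\to\cdots.$$

\item $\Lambda(M)$ has an exhaustive filtration $F_0\subset F_1\subset\cdots$ by $A(\pt)$-submodules. In bidegree $(p,j)$, the group $F_0$ is the image of $A_{p,j}(M)$, and $F_m/F_{m-1}$ is a subquotient of $V_{p,j-m}(M)$ for $m\geq1$.

\item $\Lambda_{p,j}(X)=0$ for $j<0$ and all $p\in\Z$.

\item Multiplication by $u$ is injective on $\Lambda_{0,*}(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Since $L$ is self-dual and $L\otimes\tC=0$, there are no nonzero morphisms from shifts of $L$ to $\tC$. So a morphism $\tC[1]\to\tC$ is determined by its restriction to $\Z_2[1]$. Multiplication by $u$ is therefore the chain map which is $\eta$ in degree one and the identity of $L$ in all higher degrees. The cone of this map contains $\K$ as a subcomplex, and the quotient is the cone of an isomorphism. We obtain a distinguished triangle $\tC[1]\to\tC\to\K\to\tC[2]$, which we tensor with $M$.

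\item Let $\tC_m$ be the subcomplex of (\ref{periodic}) in degrees at most $m$, and let $F_m$ be the image of $A(\tC_m\otimes M)$. We have $\tC_0=\Z_2$ and $\tC_m/\tC_{m-1}=L[m]$. The filtration is exhaustive because $\Z_2(p)$ is compact.

\item This follows from part 2 and Lemma \ref{range}.

\item By \cite[Section 2]{T1}, $R_0(X)$ is isomorphic to $Z_0(ReX)/2Z_0(ReX)$. So the map $Z_0(X)_\R/2Z_0(X)_\R\to R_0(X)$ has a continuous section, and $A_{0,j}(X)\to\RR_{0,j}(X)$ is onto. This map factors through $\Lambda_{0,j}(X)$. Hence $\partial=0$ for $p=0$.
\end{enumerate}
\end{proof}

Let $Q_0:\Lambda_{p,j}(\pt)\to\Lambda_{p,j-1}(\pt)$ be the Bockstein homomorphism. It is a derivation.

\begin{proposition}\label{point}
We have $\Lambda(\pt)=\Z_2[\rho,u]$ and $\RR(\pt)=\Z_2[\rho]$. In $\Lambda(\pt)$ we have $Q_0u=1$ and $\tau=\rho u$.
\end{proposition}

\begin{proof}
The group $A_{-w,j}(\pt)$ has dimension one for $0\leq w\leq j\leq2w$ and is zero otherwise. The group $V_{-w,j}(\pt)$ has dimension one for $j=2w\geq0$ and is zero otherwise. By Proposition \ref{structure}(2), $\Lambda_{-w,j}(\pt)$ has dimension at most one for $0\leq w\leq j$ and is zero otherwise.

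Since $\rho$ kills $V(\pt)$, the class $\rho^m$ kills $A(\tC_m/\tC_0)$. So every element of the kernel of $A(\pt)\to\Lambda(\pt)$ is killed by a power of $\rho$, and this kernel is zero.

With integral coefficients $\epsilon\eta=2$, which gives $Q_0u=1$. The class $\rho$ is integral, so $Q_0(\rho u)=\rho\neq0$. Thus $\rho u$ and $\tau$ are both nonzero in $\Lambda_{-1,2}(\pt)$, and they are equal. Now $\rho^i\cdot\rho^wu^i=\rho^w\tau^i\neq0$, so the monomials $\rho^wu^i$ form a basis of $\Lambda(\pt)$. The value of $\RR(\pt)$ follows from Proposition \ref{structure}(1).
\end{proof}

Let $X$ be a real projective variety of dimension $d$, let $0\leq p\leq d$, and let $J>2(d-p)$. By Theorem \ref{vanishing}, the map $u:\Lambda_{p,J}(X)\to\Lambda_{p,J+1}(X)$ is bijective. So the first number in the next definition does not depend on $J$.

\begin{definition}
We put
$$r_p(X)=\dim\Lambda_{p,J}(X),\qquad t_p(X)=\dim\ker\big(u:\Lambda_{p,*}(X)\to\Lambda_{p,*}(X)\big).$$
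\end{definition}

\begin{proposition}\label{smith}
With this notation,
\begin{enumerate}
\item $\beta_p(X)=r_p(X)+2t_p(X)$;
\item $r_p(X)\leq B_p(X)$;
\item $\dim\rho^p\Lambda_{p,J}(X)\leq\sum_{n\geq2p}b_n(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Let $k_{j-1}$ and $c_j$ be the dimensions of the kernel and cokernel of $u:\Lambda_{p,j-1}\to\Lambda_{p,j}$. Then $\dim\Lambda_{p,j}+k_{j-1}=\dim\Lambda_{p,j-1}+c_j$. Starting from $\Lambda_{p,-1}=0$, induction gives
$$\dim\Lambda_{p,j}+\sum_{i<j}k_i=\sum_{i\leq j}c_i.$$
No subtraction is involved, so infinite values are allowed. For large $j$ this reads $r_p+t_p=\sum c_i$. The long exact sequence gives $\dim\RR_{p,j}=c_j+k_{j-2}$, and we sum over $j$.

\item By Lemma \ref{range}, $A_{p,J}(X)=0$. Now apply Proposition \ref{structure}(2).

\item Since $V_{p,J-m}(X)=0$ for $m>J$, we have $\Lambda_{p,J}=F_J\Lambda_{p,J}$. Hence
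$$u^p\rho^p\Lambda_{p,J}=\tau^p\Lambda_{p,J}\subset F_J\Lambda_{0,J+2p}.$$
Here $A_{0,J+2p}(X)=0$, and the remaining graded pieces are subquotients of $H_{J+2p-m}(X(\C);\Z_2)$ with $1\leq m\leq J$. The claim follows because $u$ is injective on $\Lambda_{0,*}(X)$.
\end{enumerate}
\end{proof}

\section{Milnor Operations And The Lifting Theorem}
Let $X$ be a real projective variety. Its motive is the motive of a motivic spectrum $E$. If $X$ is nonsingular, we take the suspension spectrum of $X_+$. In general we take that of a cdh hypercovering of $X$ by nonsingular varieties, and use cdh descent for motives \cite{FV}. Let $H$ be the spectrum representing motivic cohomology with $\Z_2$-coefficients. By \cite{RO},
$$\Lambda_{p,j}(X)=\pi_{2p+j,p}(H\wedge\tC\wedge E).$$
The Milnor operation $Q_r$ is a stable operation of bidegree $(2^{r+1}-1,2^r-1)$. Acting on the factor $H$, it gives a map
$$Q_r:\Lambda_{p,j}(X)\longrightarrow\Lambda_{p-2^r+1,\,j-1}(X).$$
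Note that every $Q_r$ lowers the second index by exactly one.

For $n\geq0$, let $\alpha(n)$ be the number of ones in the binary expansion of $n$. Let $Q(n)$ be the composite of the operations $Q_i$ for which $2^i$ occurs in this expansion, so that $Q(0)$ is the identity. The Cartan formula \cite[Section 13]{V2} is
\begin{equation}\label{cartan}
Q_r(zy)=\sum_{n+n'=2^r}\rho^{\alpha(n)+\alpha(n')-1}\,Q(n)(z)\cdot Q(n')(y).
\end{equation}
It is dual to the relations $\tau_i^2=\rho\tau_{i+1}$, which hold in the dual Steenrod algebra modulo the generators $\xi_i$; see \cite{HKO} for the stable formulation. It applies in particular to $z\in\Lambda(\pt)$ and $y\in\Lambda(X)$.

\begin{lemma}\label{derivative}
For $y\in\Lambda(X)$ and $r\geq0$,
$$Q_r(u^{2^r}y)=u^{2^r}Q_r(y)+\rho^{2^r-1}y.$$
\end{lemma}

\begin{proof}
Apply (\ref{cartan}) to a square in the commutative ring $\Lambda(\pt)$. The terms with $n\neq n'$ cancel in pairs, and we get
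$$Q_0(z^2)=0,\qquad Q_i(z^2)=\rho\,(Q_{i-1}z)^2\quad\mbox{for }i\geq1.$$
Since $Q_0u=1$, induction on $r$ gives
$$Q_i(u^{2^r})=0\quad\mbox{for }i<r,\qquad Q_r(u^{2^r})=\rho^{2^r-1}.$$
Hence $Q(n)(u^{2^r})=0$ for $0<n<2^r$. For $z=u^{2^r}$, only the two extreme terms of (\ref{cartan}) remain.
\end{proof}

\begin{proposition}\label{torsion}
If $y\in\Lambda_{p,j}(X)$ with $j\geq0$ and $uy=0$, then $\rho^{2^{j+1}-j-2}\,y=0$.
\end{proposition}

\begin{proof}
Put $y_0=y$ and $y_{r+1}=Q_r(y_r)$. Suppose that $u^{2^r}y_r=0$, as is the case for $r=0$. Applying $Q_r$ and using Lemma \ref{derivative}, we find
\begin{equation}\label{step}
\rho^{2^r-1}y_r=u^{2^r}y_{r+1}.
\end{equation}
Multiplying by $u^{2^r}$ gives $u^{2^{r+1}}y_{r+1}=0$. So (\ref{step}) holds for all $r$. Combining these equations for $r=0,\dots,j$, we see that $\rho^ey$ is a multiple of $y_{j+1}$, where
$$e=\sum_{r=0}^j(2^r-1)=2^{j+1}-j-2.$$
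The second index of $y_{j+1}$ is $-1$, so $y_{j+1}=0$ by Proposition \ref{structure}(3).
\end{proof}

\begin{definition}
A class in $\RR_{p,j}(X)$ lifts if it lies in the image of $\Lambda_{p,j}(X)$.
\end{definition}

\begin{theorem}(Lifting Theorem)\label{lifting}
Let $X$ be a real projective variety and $x\in\RR_{p,i}(X)$. If $i\leq2$, then $x$ lifts. For every $i\geq1$, the class $\rho^ex$ lifts whenever $e\geq2^{i-1}-i$.
\end{theorem}

\begin{proof}
The class $y=\partial x\in\Lambda_{p,i-2}(X)$ satisfies $uy=0$, and $\rho^ex$ lifts if and only if $\rho^ey=0$. If $i\leq1$, then $y=0$. If $i\geq2$, apply Proposition \ref{torsion} with $j=i-2$. The exponent is $2^{i-1}-i$, which is zero for $i=2$.
\end{proof}

\section{The Harnack-Thom Inequalities}
\subsection{Codimension At Most Two}
\begin{theorem}\label{codim two}
Let $X$ be a real projective variety of dimension $d$. If $p\geq0$ and $d-p\leq2$, then
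$$\beta_p(X)\leq B_p(X).$$
\end{theorem}

\begin{proof}
We may assume $p\leq d$. By Theorem \ref{vanishing}, $\RR_{p,i}(X)=0$ for $i>2$. By Theorem \ref{lifting}, all the remaining classes lift. So $\partial=0$ and $t_p(X)=0$. Proposition \ref{smith} gives $\beta_p(X)=r_p(X)\leq B_p(X)$.
\end{proof}

\begin{corollary}
If $X$ is a nonsingular real projective variety of pure dimension $d\geq2$, then
$$\beta_{d-2}(X)\leq\dim CH^2(X_\C)/2+b_0(X)+b_1(X)+b_2(X)+b_3(X).$$
In particular, if $CH^2(X_\C)/2$ is finite, then so is $RL_{d-2}H_*(X)$.
\end{corollary}

\begin{proof}
The number $B_{d-2}(X)$ is the total dimension of the groups $H^{n,2}(X_\C;\Z_2)$ for $0\leq n\leq4$. For $n=4$ this group is $CH^2(X_\C)/2$. For $n\leq3$ it injects into $H^n(X(\C);\Z_2)$.
\end{proof}

\subsection{Arbitrary Codimension}
Recall that $\ell(0)=0$, and that $2^{\ell(m)-1}\leq m<2^{\ell(m)}$ for $m\geq1$. In particular $\ell(m)\leq m$.

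\begin{theorem}(Harnack-Thom Theorem For Cycles)\label{main}
For every real projective variety $X$ and every $p\geq0$,
$$\sum_{n\geq p}\dim RT_{n-\ell(n-p)}H_n(X)\ \leq\ \min\Big\{B_p(X),\ \sum_{n\geq2p}b_n(X)\Big\}.$$
\end{theorem}

\begin{proof}
Let $d=\dim X$. Only the terms with $n\leq d$ can be nonzero, so we assume $p\leq d$. Choose a basis of each space on the left. Call the resulting classes $c_1,\dots,c_h$, with $c_\nu\in H_{n_\nu}(ReX;\Z_2)$.

Fix $\nu$, and write $n=n_\nu$ and $i=\ell(n-p)$. By (\ref{filtration}), $c_\nu=\rho^{n-i}x$ for some $x\in\RR_{n-i,i}(X)$. We claim that the class
$$\rho^{n-p-i}x\in\RR_{p,n-p}(X)$$
lifts. Indeed either $i=0$, or $n-p-i\geq2^{i-1}-i$, and Theorem \ref{lifting} applies in both cases. Let $\lambda_\nu\in\Lambda_{p,n-p}(X)$ be a lift. Then $\rho^p\lambda_\nu\in\Lambda_{0,n}(X)$ maps to $c_\nu$.

Take $J>2(d-p)$. The $h$ elements
$$u^{J+p-n_\nu}\rho^p\lambda_\nu$$
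lie in $\rho^p\Lambda_{p,J}(X)$, and we show that they are linearly independent. Suppose that the sum of a nonempty set of them is zero, and let $n$ be the largest $n_\nu$ occurring in it. Since $u$ is injective on $\Lambda_{0,*}(X)$, we may cancel $u^{J+p-n}$ from the relation. Now map it to $\RR_{0,n}(X)$. The terms with $n_\nu<n$ are still multiples of $u$ and disappear. What remains is a nontrivial relation among the $c_\nu$ of degree $n$, a contradiction.

Therefore $h\leq\dim\rho^p\Lambda_{p,J}(X)\leq r_p(X)$, and both bounds follow from Proposition \ref{smith}.
\end{proof}

The group $H_n^{alg}(ReX;\Z_2)$ of Borel-Haefliger classes of real $n$-cycles is $RT_nH_n(X)$, by the comparison of cycle maps in \cite{HV2}. Since the topological filtration is decreasing, we obtain the following.

\begin{corollary}
For every real projective variety $X$ and every $p\geq0$,
$$\sum_{n\geq p}\dim H_n^{alg}(ReX;\Z_2)\leq B_p(X).$$
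\end{corollary}

\section{Quadric Bundles}
\subsection{The Construction}
Fix $k\geq1$ and $c\geq1$, and put $N=2^k$ and $m=2^{k-1}$. Choose real numbers $a_1<\cdots<a_{2c}$ and let
$$P(t)=-(t-a_1)\cdots(t-a_{2c}).$$
Let $Y\to\P^1$ be the projective bundle obtained by gluing two copies of $\A^1\times\P^N$ by
$$t'=1/t,\qquad [x_0':x_1':\cdots:x_N']=[t^cx_0:x_1:\cdots:x_N].$$

\begin{definition}
Let $X=X_{k,c}\subset Y$ be the hypersurface given in the first chart by
$$x_1^2+\cdots+x_N^2=P(t)\,x_0^2,$$
and in the second chart by the same equation with $t'^{\,2c}P(1/t')$ in place of $P(t)$.
\end{definition}

Since the roots of $P$ are simple, $X$ is a nonsingular real projective variety of dimension $N$. Its real points form $c$ spheres, one over each interval $[a_{2i-1},a_{2i}]$. We fix a real point $e_i$ over the interior of the $i$-th interval.

\begin{proposition}\label{complex side}
The variety $X_\C$ is cellular. For $0\leq w<m$, the restriction map
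$$H^{*,w}(Y_\C;\Z_2)\longrightarrow H^{*,w}(X_\C;\Z_2)$$
is bijective, and $B_{N-w}(X)=2w+1$.
\end{proposition}

\begin{proof}
Put $y_i=x_{2i-1}+\sqrt{-1}\,x_{2i}$ and $z_i=x_{2i-1}-\sqrt{-1}\,x_{2i}$. The equation becomes
$$y_1z_1+\cdots+y_mz_m=P(t)\,x_0^2.$$
Where $y_i\neq0$ we can solve for $z_i$. So in both $X_\C$ and $Y_\C$, the map $(t,[y])$ makes the open set $y\neq0$ a Zariski locally trivial bundle of affine spaces over $\P^1\times\P^{m-1}$, trivial over the standard charts.

The closed set $y=0$ has codimension $m$ in $Y_\C$. In $X_\C$ it consists of a copy of $\P^1\times\P^{m-1}$, where $x_0=0$, and of $2c$ copies of $\A^m$, where $x_0\neq0$. So it has codimension $m$ there too, and $X_\C$ is cellular.

Removing a closed set of codimension $m$ does not change motivic cohomology of weight $w<m$. In such a weight, both varieties therefore have the motivic cohomology of $\P^1\times\P^{m-1}$, compatibly with restriction. Its total dimension is the number of cells of codimension at most $w$, which is $2w+1$.
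\end{proof}

Thus the complex cycles of codimension less than $2^{k-1}$ do not see $c$. We now show that the real cycles see it in codimension $k$.

\begin{lemma}\label{fibre}
Let $D$ be the fibre of $X$ over a root of $P$. Then $\rho^{k-1}[D]=0$ in $\RR_{N-k,k-1}(D)$.
\end{lemma}

\begin{proof}
The fibre $D$ is the quadric $x_1^2+\cdots+x_N^2=0$ in $\P^N$. It is an integral $\R$-scheme of dimension $N-1$. Over its function field $F$, the Pfister form $\langle1,1\rangle^{\otimes k}$ is isotropic, so $(-1)^k=0$ in the Galois cohomology group $H^k(F;\Z_2)$. The exact sequence
$$H^{k-1}(F\otimes_\R\C;\Z_2)\longrightarrow H^{k-1}(F;\Z_2)\overset{(-1)}{\longrightarrow}H^k(F;\Z_2)$$
shows that $(-1)^{k-1}$ is a transfer. By the Milnor conjecture, the same is true of $\rho^{k-1}\in H^{k-1,k-1}(F;\Z_2)$. So there is a nonsingular dense open set $U\subset D$ on which $\rho^{k-1}[U]$ is a transfer, and this class is zero in $\RR_{N-k,k-1}(U)$.

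By localization, $\rho^{k-1}[D]$ comes from $\RR_{N-k,k-1}(D-U)$. This group vanishes by Theorem \ref{vanishing}, because $\dim(D-U)<N-1$.
\end{proof}

\begin{proposition}\label{real side}
There are classes $\xi_1,\dots,\xi_c\in\RR_{N-k,k}(X)$ with
$$e_i^*\xi_j=\delta_{ij}\,\rho^k\quad\mbox{in }\RR(\pt).$$
They remain linearly independent after multiplication by any power of $\rho$. In particular, $\dim RT_{N-k}H_N(X)=c$.
\end{proposition}

\begin{proof}
Let $D,D'$ be the fibres over $a_{2j-1},a_{2j}$, and let $U=X-(D\cup D')$. The function
$$f_j=\frac{t-a_{2j-1}}{t-a_{2j}}$$
is a unit on $U$ with divisor $D-D'$. It defines a class $\{f_j\}\in H^{1,1}(U;\Z_2)=A_{N-1,1}(U)$, whose boundary in the localization sequence is $[D]+[D']$. By Lemma \ref{fibre}, the image of $\rho^{k-1}\{f_j\}$ in $\RR_{N-k,k}(U)$ has boundary zero. So it extends to a class $\xi_j$ on $X$.

Each $e_i$ lies in $U$, and $f_j(e_i)<0$ exactly when $i=j$. Hence $e_i^*\xi_j=\rho^{k-1}\{f_j(e_i)\}=\delta_{ij}\rho^k$. The independence follows because $\RR(\pt)=\Z_2[\rho]$. The last assertion follows from (\ref{filtration}), since $\dim H_N(ReX;\Z_2)=c$.
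\end{proof}

\subsection{Codimension At Least Three}
\begin{theorem}\label{failure}
\begin{enumerate}
\item Let $k\geq3$, $X=X_{k,c}$ and $p=\dim X-k$. Then $B_p(X)=2k+1$ and $\beta_p(X)\geq c$.

\item For the eightfold $X=X_{3,c}$,
$$B_5(X)=7,\qquad 2c+5\leq\beta_5(X)<\infty,$$
and the homotopy groups of $Z_5(X)_\R/2Z_5(X)_\R$ have finite total dimension.
\end{enumerate}
\end{theorem}

So the eightfold violates (\ref{question}) as soon as its real points are disconnected. It satisfies the finiteness assumptions of \cite[Theorem 4.6]{T2}, and hence the contractibility assumption there cannot be dropped.

\begin{proof}
Since $k<2^{k-1}$ for $k\geq3$, part 1 follows from Propositions \ref{complex side} and \ref{real side}. For part 2 we use the formula $\beta_5=r_5+2t_5$.

\medskip\noindent Step 1: $r_5(X)=7$.

Restriction from $Y$ to $X$ is induced by a morphism $M(Y)(-1)[-2]\to M(X)$. Let $M'$ be its cone. By Proposition \ref{complex side}, $V_{5,*}(M')=0$. By Proposition \ref{structure}(2), $\Lambda_{5,j}(M')$ is then a quotient of $A_{5,j}(M')$, which vanishes for large $j$ by Lemma \ref{range}. So the restriction
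\begin{equation}\label{restriction}
\Lambda_{6,j}(Y)\longrightarrow\Lambda_{5,j}(X)
\end{equation}
is bijective for large $j$. The variety $Y$ is a $\P^8$-bundle over $\P^1$. Its motive is a sum of Tate motives $\Z_2(i)[2i]$, and seven of them have $i\geq6$. By Proposition \ref{point}, $r_5(X)=7$.

\medskip\noindent Step 2: $t_5(X)\geq c-1$.

Let $\lambda\in\Lambda_{5,3}(X)$. By (\ref{restriction}), some multiple $u^j\lambda$ is restricted from $Y$. The points $e_i$ are rationally equivalent in $Y$, so they define the same morphism $\Z_2\to M(Y)$. Hence $u^je_i^*\lambda$ does not depend on $i$. As $\Lambda(\pt)$ is a domain, neither does $e_i^*\lambda$.

It follows from Proposition \ref{real side} that a combination $\sum n_j\xi_j$ can lift only if all the $n_j$ are equal. So $\partial$ has rank at least $c-1$ on $\RR_{5,3}(X)$, and its image lies in the kernel of $u$.

\medskip\noindent Step 3: $t_5(X)<\infty$.

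By Theorems \ref{vanishing} and \ref{lifting}, the kernel of $u$ on $\Lambda_{5,*}(X)$ is $\partial\RR_{5,3}(X)$, which lies in $\Lambda_{5,1}(X)$. By Lemma \ref{derivative} with $r=0$, every $y$ in this kernel equals $uQ_0(y)$. Hence $t_5(X)\leq\dim\Lambda_{5,0}(X)$. The group $\Lambda_{5,0}(X)$ is a quotient of $CH^3(X)/2$, so it suffices to show that $CH^3(X)$ is finitely generated.

We use two results of Karpenko on a nonsingular quadric over a field of characteristic different from two. The torsion of $CH^2$ has order at most two, and it is zero if the quadratic form has more than eight variables \cite{K1}. The torsion of $CH^3$ has order at most two \cite{K2}. Modulo torsion these groups embed in the Chow groups of a split quadric, so they are finitely generated. Consider the exact sequence
$$\bigoplus_t CH^2(X_t)\longrightarrow CH^3(X)\longrightarrow CH^3(X_{gen})\longrightarrow0,$$
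where $t$ runs over the closed points of $\P^1$ and $X_{gen}$ is the generic fibre. The last group is finitely generated. The finitely many singular fibres are cones over a nonsingular quadric, and they contribute a finitely generated group. A nonsingular fibre is a quadric in nine variables, so $CH^2(X_t)$ is generated by $h^2$, where $h$ is the class of the divisor $x_1=0$. The image of this generator in $CH^3(X)$ is $\deg(t)\,h^2\cdot[X_\infty]$. This proves the finite generation.

\medskip
The three steps give $2c+5\leq\beta_5(X)<\infty$. Finally, the definition of $\K$ gives
$$\dim A_{5,j}(X)\leq\dim\RR_{5,j}(X)+\dim V_{5,j}(X)+\dim A_{5,j-1}(X).$$
By induction every $A_{5,j}(X)$ is finite, and by Lemma \ref{range} almost all of them are zero.
\end{proof}

\subsection{Optimality Of The Logarithm}
\begin{theorem}\label{optimal}
Let $0\leq a\leq w$ and $k>\ell(w-a)$. For every sufficiently large $d$, there are nonsingular real projective varieties $W_1,W_2,\dots$ of dimension $d$ with the following properties, where $p=d-w$ and $n=d-a$.
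\begin{enumerate}
\item The numbers $B_p(W_c)$ and $\sum_{i\geq2p}b_i(W_c)$ are equal, finite and independent of $c$.
\item $\dim RT_{n-k}H_n(W_c)\geq c$.
\end{enumerate}
\end{theorem}

Since $n-p=w-a$, this says that in any codimension, passing to the next larger step of the filtration in any one term of Theorem \ref{main} makes that term unbounded.

\begin{proof}
For a nonsingular projective $W$, write $B^v(W)=\dim V_{\dim W-v,*}(W)$. This is zero for $v<0$. Say that a sequence $(W_c)$ of nonsingular real projective varieties of a fixed dimension $d$ has property $(P_r)$ if the following three conditions hold.
\begin{itemize}
\item The motive of each complexification is a sum of Tate motives $\Z_2(i)[2i]$.
\item $B^v(W_c)$ is independent of $c$ for $v<2^{k-1}+r$.
\item $\RR_{d-r-k,k}(W_c)$ contains $c$ classes which remain independent after multiplication by any power of $\rho$.
\end{itemize}
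By Propositions \ref{complex side} and \ref{real side}, the sequence $(X_{k,c})$ has $(P_0)$.

Suppose that $(W_c)$ has $(P_r)$. Embed $W_c$ in $\P^{2d+1}$ over $\R$, and let $W_c'$ be the blow-up of $\P^{2d+1}$ along it. Then
$$M(W_c')=M(\P^{2d+1})\oplus\bigoplus_{j=1}^dM(W_c)(j)[2j].$$
Hence $B^v(W_c')=B^v(\P^{2d+1})+\sum_{i=1}^dB^{v-i}(W_c)$. The summand with $j=d$ gives a $\rho$-linear inclusion of $\RR(W_c)$ in $\RR(W_c')$ which raises the codimension by one. So $(W_c')$ has $(P_{r+1})$. By the projective bundle formula, $(P_r)$ is also preserved by taking products with a fixed projective space. Sequences with $(P_a)$ therefore exist in all large dimensions.

Take such a sequence, with $d\geq w$ and $d\geq a+k$. We have $2^{k-1}\geq2^{\ell(w-a)}>w-a$, so $B_p(W_c)=B^w(W_c)$ is independent of $c$. Both numbers in part 1 count the summands $\Z_2(i)[2i]$ with $i\geq p$ in the motive of the complexification. Part 2 follows from (\ref{filtration}).
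\end{proof}

\appendix
\section{}
We prove Proposition \ref{comparison}. Let $X$ be a real projective variety and $p\geq0$. For a nonsingular real variety $T$, let $z(T)$ be the group of cycles on $T\times X$ which are equidimensional of relative dimension $p$ over $T$. It is the group completion of the monoid of morphisms from $T$ to the Chow monoid $\mathscr C_p(X)$. Let $\Delta^\bullet_\R$ and $\Delta^\bullet_\C$ be the algebraic simplices, and put $z_\R=z(\Delta_\R^\bullet)$ and $z_\C=z(\Delta_\C^\bullet)$. Restricting a morphism to the topological simplex gives maps of simplicial abelian groups
\begin{equation}\label{restrict}
z_\R\longrightarrow\Sing Z_p(X)_\R,\qquad z_\C\longrightarrow\Sing Z_p(X).
\end{equation}
They carry the pull-back $z_\R\to z_\C$ to the inclusion, and the transfer $z_\C\to z_\R$ to the map $c\mapsto c+\overline c$. We use three known results.
\begin{enumerate}
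\item[(a)] The complex $T\mapsto z(T\times\Delta^\bullet)$ of presheaves with transfers represents the internal $\Hom$ from $\Z(p)[2p]$ to the integral motive of $X$ in effective motives. Its homology at the spectrum of a field is identified with the higher Chow groups, compatibly with exterior products, flat pull-backs and proper push-forwards. See \cite{FV} and \cite[Section 4.2]{V1}.

\item[(b)] The maps (\ref{restrict}) induce isomorphisms on homotopy groups with finite coefficients. This is the rigidity theorem of Suslin and Voevodsky over $\C$ \cite{SV}, and of Friedlander and Walker over $\R$ \cite{FW}; see also \cite{HV1}.

\item[(c)] The exact sequences
$$0\to\frac{Z_p(X)_\R}{2Z_p(X)_\R}\to\frac{Z_p(X)}{2Z_p(X)}\to\frac{Z_p(X)^{av}}{2Z_p(X)_\R}\to0,$$
$$0\to\frac{Z_p(X)^{av}}{2Z_p(X)_\R}\to\frac{Z_p(X)_\R}{2Z_p(X)_\R}\to R_p(X)\to0$$
are homotopy fibre sequences, as are the sequences given by multiplication by $2$ on $Z_p(X)$ and $Z_p(X)_\R$. See \cite{Li}, \cite[Proposition 4.3]{T2} and \cite[Section 6]{HV1}.
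\end{enumerate}

\begin{proof}[Proof of Proposition \ref{comparison}]
The assertions about $A_{p,j}$ and $V_{p,j}$ follow directly from (a), (b) and (c). Since $L$ is self-dual, (a) shows that $\RR_{p,*}(X)$ is the homology of the total complex of
$$z_\R/2\longrightarrow z_\C/2\longrightarrow z_\R/2,$$
where the maps are the pull-back and the transfer. By (b), this maps quasi-isomorphically to the total complex of
$$\Sing\frac{Z_p(X)_\R}{2Z_p(X)_\R}\longrightarrow\Sing\frac{Z_p(X)}{2Z_p(X)}\longrightarrow\Sing\frac{Z_p(X)_\R}{2Z_p(X)_\R}.$$
By (c), the quotient map on the last term gives a quasi-isomorphism from this total complex to $\Sing R_p(X)$. This identifies both $\RR_{p,j}(X)$ and the map to it from $A_{p,j}(X)$.

It remains to identify the $s$-map. By definition $\susp^2s(x)=x\#\gamma$, where $\gamma$ is the loop $t\mapsto t-\infty$ in $Z_0(\P^1)_\R$ parametrized by $Re\,\P^1$. This loop is nonzero in $\pi_1R_0(\P^1)=H_1(Re\,\P^1;\Z_2)$. So its class in $A_{0,1}(\P^1)=\{0,\rho[\P^1]\}$ is $\rho[\P^1]$.

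The join of cycles on $X$ and $\P^1$ is a composite of three operations: the exterior product, the flat pull-back to the $\P^1$-bundle of joining lines over $X\times\P^1$, and the proper push-forward to $X\#\P^1$. Each of them commutes with (\ref{restrict}), and with the pull-back and transfer between $\R$ and $\C$ in the first variable. By (a), the resulting pairing $\RR(X)\otimes A(\P^1)\to\RR(X\#\P^1)$ is induced by morphisms of motives, so it is $A(\pt)$-bilinear. Joining with the fundamental cycle $[\P^1]$ is the double suspension. Therefore
$$\susp^2s(x)=x\#\rho[\P^1]=(\rho x)\#[\P^1]=\susp^2(\rho x).$$
The map $\susp^2$ is an isomorphism by the suspension theorem \cite[Section 5]{T1}, so $s(x)=\rho x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} P. Balmer and M. Gallauer, \emph{Three real Artin-Tate motives}, Adv. Math. 406 (2022).

\bibitem{BL} O. Benoist and S. Lerbet, \emph{Separating components of real algebraic varieties by cohomological invariants}, arXiv:2610.18562.

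\bibitem{BHS} R. Burklund, J. Hahn and A. Senger, \emph{Galois reconstruction of Artin-Tate $\R$-motivic spectra}, arXiv:2010.10325.

\bibitem{CO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. 97 (1989).

\bibitem{CP} J.-L. Colliot-Th\'el\`ene and R. Parimala, \emph{Real components of algebraic varieties and \'etale cohomology}, Invent. Math. 101 (1990).

\bibitem{FV} E. Friedlander and V. Voevodsky, \emph{Bivariant cycle cohomology}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton, 2000.

\bibitem{FW} E. Friedlander and M. Walker, \emph{Semi-topological K-theory of real varieties}, in Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002.

\bibitem{HV1} J. Heller and M. Voineagu, \emph{Vanishing theorems for real algebraic cycles}, Amer. J. Math. 134 (2012); arXiv:0909.0569.

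\bibitem{HV2} J. Heller and M. Voineagu, \emph{Remarks on filtrations of the homology of real varieties}, Doc. Math. 17 (2012); arXiv:1110.1836.

\bibitem{HKO} M. Hoyois, S. Kelly and P. A. \O stv\ae r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).

\bibitem{K1} N. Karpenko, \emph{Algebro-geometric invariants of quadratic forms}, Leningrad Math. J. 2 (1991).

\bibitem{K2} N. Karpenko, \emph{Chow groups of quadrics and the stabilization conjecture}, Adv. Soviet Math. 4 (1991).

\bibitem{Lam} T.-K. Lam, \emph{Spaces of real algebraic cycles and homotopy theory}, Ph.D. thesis, Stony Brook, 1990.

\bibitem{La} H. B. Lawson, \emph{Algebraic cycles and homotopy theory}, Ann. of Math. 129 (1989).

\bibitem{Li} P. Lima-Filho, \emph{Completions and fibrations for topological monoids}, Trans. Amer. Math. Soc. 340 (1993).

\bibitem{OVV} D. Orlov, A. Vishik and V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).

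\bibitem{RO} O. R\"ondigs and P. A. \O stv\ae r, \emph{Modules over motivic cohomology}, Adv. Math. 219 (2008).

\bibitem{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

\bibitem{T1} J.-H. Teh, \emph{A homology and cohomology theory for real projective varieties}, Indiana Univ. Math. J. 59 (2010).

\bibitem{T2} J.-H. Teh, \emph{Harnack-Thom theorem for higher cycle groups and Picard varieties}, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0509149.

\bibitem{Th} R. Thom, \emph{Sur l'homologie des vari\'et\'es alg\'ebriques r\'eelles}, in Differential and combinatorial topology, Princeton, 1965.

\bibitem{To} B. Totaro, \emph{Complex varieties with infinite Chow groups modulo 2}, Ann. of Math. 183 (2016).

\bibitem{V1} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton, 2000.

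\bibitem{V2} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003).

\bibitem{V3} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).

\end{thebibliography}

\end{document}
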